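\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\0}{\widehat{0}}
\newcommand{\1}{\widehat{1}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\GG}{\overline{G}}

\begin{document}
\title[Toric polynomials of simple polytopes and cubical complexes]
{Toric polynomials of simple polytopes and of Cohen--Macaulay cubical
complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the toric $g$-vector of any simple polytope counts the
chains of an explicit poset. This proves, for all simple polytopes,
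Stanley's conjecture that the toric $g$-vector is an $M$-sequence. It
also proves the Kruskal--Katona conjecture of Ehrenborg, Hetyei and
Readdy, with its hypothesis removed. We then find a sharp replacement for
Macaulay's inequality in this class: $g_k=\binom{r}{k}^2$ implies
$g_{k+1}\le\binom{r}{k+1}^2$. Finally we consider Stanley's conjecture
that Cohen--Macaulay complexes have nonnegative toric $h$-vectors. For
cubical complexes of dimension $n$, with no shellability assumption, we
prove it when $n\equiv2,3\pmod 4$, and we prove it for all entries but
one in the other dimensions. For cubical balls there is no exception.
\end{abstract}
\maketitle

\section*{Introduction}

Most of what is known about the $h$-vector of a simplicial complex comes
from the face ring. The toric $h$-vector has no ring behind it, and the
questions Stanley raised when he introduced it~\cite{Stanley-GH} ask, in
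effect, whether it behaves as if it had one. Two of these are our
subject.
\begin{itemize}
\item[(M)] Is the toric $g$-vector of a polytope an $M$-sequence?
\item[(N)] Is the toric $h$-vector of a Cohen--Macaulay lower Eulerian
meet-semilattice nonnegative?
\end{itemize}
Both answers are conjectured to be affirmative; see
\cite[Section 4]{Stanley-GH}, and also~\cite{Stanley-recent} for (M).
Karu~\cite{Karu} proved that the toric $g$-vector of every polytope is
nonnegative. Thus (M) is all that is missing from a characterization of
the toric $h$-vectors of polytopes.

We do not settle either question in general. We treat the two classical
nonsimplicial families in which the toric polynomials depend only on the
face numbers: simple polytopes for (M), and cubical complexes for (N).

For simple polytopes our starting point is the formula of
Hetyei~\cite{Hetyei-short}, which expresses the toric $g$-vector in terms
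of the $g$-vector of the simplicial dual. Ehrenborg, Hetyei and
Readdy~\cite{EHR} rewrote it in terms of the $\gamma$-vector. The question
they single out as the most important one raised by their work is
\cite[Conjecture 1.1]{EHR}: if the $\gamma$-vector of a simple polytope
satisfies the Kruskal--Katona inequalities, then so does its toric
$g$-vector. Xiao~\cite{Xiao} and Alexandersson~\cite{Alexandersson} proved
real-rootedness and interlacing results for the contributions of the
$\gamma$-entries. By a theorem of Bell and Skandera~\cite{Bell-Skandera},
these give (M) for simple polytopes with a nonnegative $\gamma$-vector.
For general simple polytopes real-rootedness fails; see
Example~\ref{ex:trunc}.

In Section~\ref{sec:chains} we show that the toric $g$-vector of
\emph{every} simple polytope is the $f$-vector of a balanced flag complex
(Theorem~\ref{thm:chains}). This answers (M) for simple polytopes and
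proves the conjecture of~\cite{EHR} with no condition on the
$\gamma$-vector. The proof is short, and it rests on Krattenthaler's
lattice path reading of Hetyei's coefficients. The toric $g$-vectors in
question turn out to grow much more slowly than Macaulay's inequalities
allow. In Section~\ref{sec:sharp} we prove an inequality that is
independent of the dimension and is attained by the products of two
equal simplices (Theorem~\ref{thm:sharp}).

For cubical complexes, Chan~\cite{Chan} answered (N) in the shellable
case. Her result was refined by Billera, Chan and Liu~\cite{BCL} and by
Hetyei~\cite{Hetyei-cubical}. Birdsong and Hetyei~\cite{Birdsong-Hetyei}
interpreted the toric $h$-entries as nonnegative combinations of the
entries of Adin's cubical $h$-vector~\cite{Adin}. However, the
nonnegativity of Adin's vector for Cohen--Macaulay complexes is itself a
conjecture. Without shellability, Athanasiadis~\cite{Athanasiadis} proved
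that the next to last entry of each of the two vectors is nonnegative.

In Section~\ref{sec:adin} we write the contributions of Adin's entries as
moments of the semicircle law. This lets us determine the signs of their
alternating sums, and so bypass Adin's conjecture. The outcome is
Theorem~\ref{thm:cubical} in Section~\ref{sec:CM}. It answers (N) for all
cubical complexes of dimension $n\equiv 2,3\pmod 4$. In the other
dimensions it leaves only $h_{\lfloor n/2\rfloor+1}$ undecided, and we
settle this entry for cubical balls.

\section{Preliminaries}

A finite poset $P$ with minimum element $\0$ is \emph{lower Eulerian} if
each interval $[\0,p]$ is Eulerian. Let $\rho$ be its rank function and
$d$ the largest rank of an element. The \emph{toric $h$-polynomial} of
$P$ is
\begin{equation}
\label{eq:toric}
h(P,x)=\sum_k h_kx^k
=\sum_{p\in P}x^{\rho(p)}\,g([\0,p),1/x)\,(1-x)^{d-\rho(p)}.
\end{equation}
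Here $g(\emptyset,x)=1$. If $[\0,\1]$ is Eulerian of rank $d+1$ and
$P=[\0,\1)$, then $h_k=h_{d-k}$, and the \emph{toric $g$-polynomial} is
$g(P,x)=\sum_{k\le d/2}g_kx^k$, where $g_0=1$ and $g_k=h_k-h_{k-1}$. We
set $g_k=0$ for $k>d/2$. We also have
\begin{equation}
\label{eq:closed}
h([\0,\1],x)=g([\0,\1),x).
\end{equation}
All of this is in~\cite{Stanley-GH}.

An \emph{$M$-sequence} is the Hilbert function of a standard graded
algebra. The face numbers of a simplicial complex, indexed by
cardinality, form an $M$-sequence. By Macaulay's
theorem~\cite[Section II.2]{Stanley-CCA}, an $M$-sequence $(m_i)$ with
$m_i\le i$ is weakly decreasing from the index $i$ on. Consequently
\begin{equation}
\label{eq:macaulay}
m_i\ge\min(i+1,m_u)\qquad\text{whenever } i\le u.
\end{equation}

An Eulerian poset $[\0,\1]$ of rank $n+1$ is \emph{dual simplicial} if
$[p,\1]$ is a Boolean algebra for all $p\ne\0$. We write
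$m=(m_0,\ldots,m_{\lfloor n/2\rfloor})$ for the $g$-vector of its
simplicial dual. For the face lattice of a simple $n$-polytope, $m$ is an
$M$-sequence~\cite{Stanley-NF}. The same is true when the dual is a
simplicial homology sphere over a field of characteristic two
\cite{APP,Karu-Xiao}. For $k\ge1$ and $1\le i\le n/2$ put
$$
A(i,k)=\frac{n+1-2i}{k}\binom{n-i}{k-1}\binom{i-1}{k-1}.
$$
This is positive for $i\ge k$ and zero for $i<k$.

\begin{theorem}[Hetyei {\cite[Corollary 6.9]{Hetyei-short}}]
\label{thm:Hetyei}
The toric $g$-vector of a dual simplicial Eulerian poset of rank $n+1$
satisfies
$$
g_k=\sum_{i=1}^{\lfloor n/2\rfloor}m_i\,A(i,k)\qquad\text{for }k\ge1.
$$
\end{theorem}

A \emph{cubical complex} is a finite regular cell complex whose cells are
combinatorial cubes, any two of which meet in a common, possibly empty,
face. Its face poset, with the empty face included, is a lower Eulerian
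meet-semilattice. The links of its nonempty faces are simplicial
complexes. Gessel's formula \cite[Proposition 2.6]{Stanley-GH}, in the
form given in~\cite{Hetyei-cubical}, says that the toric $g$-polynomial
of the $j$-cube is
\begin{equation}
\label{eq:Gessel}
G_j(x)=\sum_{k=0}^{\lfloor j/2\rfloor}\binom{j-k}{k}C_{j-k}(x-1)^k,
\end{equation}
where $C_j$ is a Catalan number. We put $\GG_j(x)=x^{j+1}G_j(1/x)$.

Let $X$ be a pure cubical complex of dimension $n\ge1$ with $f_j$ faces
of dimension $j$. Its \emph{short cubical $h$-vector} is given by
$N_i=\sum_v h_i(\lk v)$ for $0\le i\le n$, where $v$ runs over the
vertices. Since a $j$-cube has $2^j$ vertices,
\begin{equation}
\label{eq:fN}
\sum_{j=0}^n f_jy^j=\sum_{i=0}^n N_i\,(y/2)^i(1+y/2)^{n-i}.
\end{equation}
\emph{Adin's $h$-vector} $(H_0,\ldots,H_{n+1})$ is defined by $H_0=2^n$
and $H_i+H_{i+1}=N_i$; see~\cite{Adin}.

The complex $X$ is \emph{Cohen--Macaulay} over a field if the reduced
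homology of $X$, and of each link, vanishes below the top dimension. In
that case any two $n$-cubes are joined by a sequence of $n$-cubes in
which consecutive ones share an $(n-1)$-face. The vertex links are
Cohen--Macaulay, so $N_i\ge0$ for all $i$, and $h_n(\lk v)$ is the top
reduced Betti number of $\lk v$; see~\cite[Chapter II]{Stanley-CCA}. We
denote the top Betti number of $X$ by $\beta$. Substituting $y=-1$
into~\eqref{eq:fN} gives $H_{n+1}=2^n\beta$.

\section{A chain model for the toric $g$-vector of a simple polytope}
\label{sec:chains}

Krattenthaler observed that $A(i,k)$ counts certain lattice paths with
$k$ turns \cite[Remark 6.12]{Hetyei-short}. We need a version of this fact
in which only the turns are recorded. The proof is the usual argument for
two-rowed arrays~\cite{Kratt}.

\begin{lemma}
\label{l:turns}
For $k\ge 1$ and $1\le i\le n/2$, there are exactly $A(i,k)$ pairs of
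integer sequences
$$
1\le a_1<\cdots<a_k\le n-i,\qquad 1\le b_1<\cdots<b_k=i
$$
such that $b_j\le a_j$ for all $j$.
\end{lemma}
\begin{proof}
Without the last condition there are $\binom{n-i}{k}\binom{i-1}{k-1}$
pairs. Given a pair violating it, take the least $j$ with $a_j<b_j$ and
form
$$
a'=(b_1,\ldots,b_{j-1},a_{j+1},\ldots,a_k),\qquad
b'=(a_1,\ldots,a_j,b_j,\ldots,b_k).
$$
Both sequences are strictly increasing. The first has $k-1$ entries, all
at most $n-i$. The second has $k+1$ entries and ends with $i$.

Conversely, given any two such sequences, let $j$ be the least index with
$b'_j<a'_j$, or let $j=k$ if there is none. Then
$$
a=(b'_1,\ldots,b'_j,a'_j,\ldots,a'_{k-1}),\qquad
b=(a'_1,\ldots,a'_{j-1},b'_{j+1},\ldots,b'_{k+1})
$$
is a pair whose first violation is at $j$; here $i\le n-i$ guarantees
$a_k\le n-i$. The two maps are inverse to each other. Hence the number we
want is
$$
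\binom{n-i}{k}\binom{i-1}{k-1}-\binom{n-i}{k-1}\binom{i-1}{k}=A(i,k).
\qedhere
$$
\end{proof}

In Theorem~\ref{thm:Hetyei} the weight $m_i$ depends only on the last
turn. We may therefore account for it by making copies of that turn which
are allowed to come last, and nowhere else.

\begin{definition}
Let $T(n,m)$ be the set of integer triples $(a,b,j)$ with
$1\le b\le a\le n-b$ and $1\le j\le m_b$. We order it by
$$
(a,b,j)<(a',b',j')\quad\text{if and only if}\quad
j=1,\ a<a'\text{ and }b<b'.
$$
\end{definition}

\begin{theorem}
\label{thm:chains}
Let $[\0,\1]$ be the face lattice of a simple $n$-polytope or, more
generally, a dual simplicial Eulerian poset of rank $n+1$ for which $m$
is an $M$-sequence. Then $g_k$ is the number of $k$-element chains of
$T(n,m)$. In particular, the toric $g$-vector is the $f$-vector of a
balanced flag simplicial complex.
\end{theorem}
\begin{proof}
The case $k=0$ is clear. Let $k\ge 1$, and let $s$ be the largest index
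with $m_s>0$. By~\eqref{eq:macaulay}, the triple $(a,b,1)$ belongs to
$T(n,m)$ whenever $1\le b\le s$ and $b\le a\le n-b$.

Fix $i\le s$, and consider the $k$-element chains whose top element has
second coordinate $i$. The first two coordinates along such a chain form
a pair of sequences as in Lemma~\ref{l:turns}. Every such pair occurs,
because $a_j\le n-i\le n-b_j$. The third coordinate is $1$ below the top,
and it takes any of $m_i$ values at the top. So there are $m_iA(i,k)$
such chains, and the first statement follows from
Theorem~\ref{thm:Hetyei}.

The order complex of any poset is flag. Ours is properly colored with $s$
colors by the second coordinate, and it has the $s$-element face
$\{(b,b,1):1\le b\le s\}$. Hence it is balanced.
\end{proof}

\begin{corollary}
\label{cor:M}
The toric $g$-vector of every simple polytope satisfies the
Kruskal--Katona inequalities and is an $M$-sequence. The toric $h$-vector
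of every simple $n$-polytope is the $h$-vector of a simplicial
$n$-polytope.
\end{corollary}
The last statement follows from the theorem of Billera and
Lee~\cite{Billera-Lee}, by which every $M$-sequence
$(g_0,\ldots,g_{\lfloor n/2\rfloor})$ is the $g$-vector of a simplicial
$n$-polytope.

\begin{example}
\label{ex:trunc}
For the product of two tetrahedra we have $n=6$ and $m=(1,1,1,1)$.
Cutting off a vertex raises $m_1$ by one and fixes the other entries.
After $t$ such cuts the toric $g$-vector is $(1,9+5t,9,1)$. For $t\ge15$
this is not log-concave, so the toric $g$-polynomial has nonreal zeros.
\end{example}

\section{A sharp inequality between consecutive entries}
\label{sec:sharp}

Put $B(i,k)=\binom{i}{k}\binom{n-i}{k}$. Direct calculation gives
$A(i,k)=B(i,k)-B(i-1,k)$. For $1\le k\le i\le n/2$ we thus have
\begin{align}
B(i,k)&=A(k,k)+A(k+1,k)+\cdots+A(i,k),\label{eq:BA}\\
(k+1)^2B(i,k+1)&=(i-k)(n-i-k)\,B(i,k),\label{eq:Bratio}\\
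(k+1)^2A(i,k+1)&=\frac{k+1}{k}(i-k)(n-i-k+1)\,A(i,k).\label{eq:Aratio}
\end{align}
The factors in front of $B(i,k)$ and $A(i,k)$ increase with $i$ in this
range. For the product of two $r$-simplices $m=(1,\ldots,1)$, so
$g_k=\binom{r}{k}^2$ by~\eqref{eq:BA}. These polytopes are extremal.

\begin{theorem}
\label{thm:sharp}
Assume the hypothesis of Theorem~\ref{thm:chains}. Let $k\ge1$, and
suppose that $g_k=\binom{r}{k}^2$ for a real number $r\ge k$. Then
$$
g_{k+1}\le\binom{r}{k+1}^2.
$$
\end{theorem}
\begin{proof}
Put $y=r-k$, so that $k!^2g_k=\prod_{j=1}^k(y+j)^2$. We need to show
\begin{equation}
\label{eq:goal}
(k+1)^2g_{k+1}\le y^2g_k.
\end{equation}
For $\ell\ge1$ let $I_\ell=\{i\ge k:m_i\ge\ell\}$. By
Theorem~\ref{thm:Hetyei}, the pair $(g_k,g_{k+1})$ is the sum over $\ell$
of the pairs $\sum_{i\in I_\ell}(A(i,k),A(i,k+1))$. It suffices to show
that each of these pairs satisfies the linear inequality~\eqref{eq:goal}.

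{\bf\noindent Case 1.} $\ell\le k+1$. Let $s\ge k$ be the largest index
with $m_s>0$, and put $a=s-k$ and $b=n-s-k$. By~\eqref{eq:macaulay}
and~\eqref{eq:BA},
$$
k!^2g_k\ge k!^2B(s,k)=\prod_{j=1}^k(a+j)(b+j)
\ge\prod_{j=1}^k(\sqrt{ab}+j)^2.
$$
Hence $y^2\ge ab$. By~\eqref{eq:macaulay}, the set $I_\ell$ is empty or
of the form $\{k,\ldots,i\}$ with $i\le s$. In the second case its pair
is $(B(i,k),B(i,k+1))$, which satisfies~\eqref{eq:goal}
by~\eqref{eq:Bratio}.

{\bf\noindent Case 2.} $\ell\ge k+2$. If $I_\ell\subseteq\{k\}$, the
second entry of its pair is zero. Otherwise let $u=\max I_\ell\ge k+1$,
and put $a=u-k$ and $b=n-u-k$. Then $1\le a\le b$.
By~\eqref{eq:Aratio}, it is enough to prove $y\ge y_0$, where
$$
y_0=\sqrt{(a+a/k)(b+1)}.
$$

By~\eqref{eq:macaulay} we have $m_k\ge k+1$, and $m_i\ge k+2$ for
$k<i\le u$. Thus $g_k\ge(k+2)B(u,k)-B(k,k)$. Since $n\ge2k+2$,
$$
B(u,k)\ge B(k+1,k)=\frac{(k+1)(n-2k)}{n-k}B(k,k)
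\ge\frac{2(k+1)}{k+2}B(k,k).
$$
Therefore
\begin{equation}
\label{eq:lower}
\frac{g_k}{B(u,k)}\ge\frac{k+2}{2}\cdot\frac{2k+1}{k+1}.
\end{equation}
On the other hand, $(y_0+j)^2\le(a+a/k+j)(b+1+j)$ by the Cauchy--Schwarz
inequality. With $p=1/(a+1)\le1/2$ this yields
\begin{align*}
\frac{\prod_{j=1}^k(y_0+j)^2}{k!^2B(u,k)}
&\le\left(1+\frac{k}{b+1}\right)
\prod_{j=1}^k\left(1+\frac{a}{k(a+j)}\right)\\
&\le(1+kp)\left(1+\frac{1-p}{k}\right)^k
\le\frac{k+2}{2}\left(1+\frac1{2k}\right)^k.
\end{align*}
In the last step we used that the function of $p$ is increasing on
$[0,k/(k+1)]$. Finally, $(1+1/(2k))^k\le(2k+1)/(k+1)$. Indeed, equality
holds for $k=1$, and for $k\ge2$ we may use $\sqrt e<5/3$. Comparison
with~\eqref{eq:lower} gives $y\ge y_0$.
\end{proof}

\section{The toric $h$-vector of a cubical complex and the semicircle law}
\label{sec:adin}

For a polynomial $\varphi$ in a variable $c$, set
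$$
\E[\varphi]=\frac2\pi\int_{-1}^1\varphi(c)\sqrt{1-c^2}\,dc.
$$
The odd moments vanish, and $\E[c^{2p}]=C_p/4^p$. In this section we write
$$
a=x+c\sqrt x,\qquad b=1+c\sqrt x.
$$
Note that $b-a=1-x$. Replacing $x$ by $1/x$ and then multiplying by $x$
interchanges $a$ and $b$.

\begin{lemma}
\label{l:cube}
For $j\ge0$ we have $\GG_{j+1}(x)+(1-x)\GG_j(x)=x\E[(2a)^j]$.
\end{lemma}
\begin{proof}
Let $C(w)=(1-\sqrt{1-4w})/(2w)$ be the generating function of the Catalan
numbers. By~\eqref{eq:Gessel} we have $\sum_jG_jy^j=C(y+(x-1)y^2)$. Hence
\begin{align*}
(1+(x-1)y)\sum_{j\ge0}G_jy^j
&=\frac{1-\sqrt{(1-2y)^2-4xy^2}}{2y}\\
&=1+\frac{xy}{1-2y}\,C\!\left(\frac{xy^2}{(1-2y)^2}\right)
=1+xy\E\left[\frac1{1-2by}\right].
\end{align*}
Thus $G_{j+1}+(x-1)G_j=x\E[(2b)^j]$. Now replace $x$ by $1/x$ and
multiply by $x^{j+2}$.
\end{proof}

The next statement is an integral form of the change of basis studied
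in~\cite{Birdsong-Hetyei}.

\begin{proposition}
\label{prop:adin}
For any pure cubical complex $X$ of dimension $n\ge 1$,
$$
h(X,x)=G_n(x)+\frac{H_{n+1}}{2^n}\,\GG_n(x)
+x\sum_{i=1}^nH_i\E[a^{i-1}b^{n-i}].
$$
\end{proposition}
\begin{proof}
Define a linear map on polynomials in $y$ of degree at most $n$ by
$\Lambda(y^j)=\GG_j(x)(1-x)^{n-j}$. By~\eqref{eq:toric},
$h(X,x)=(1-x)^{n+1}+\Lambda(\sum_jf_jy^j)$. By~\eqref{eq:fN},
$$
\sum_jf_jy^j=(2+y)^n+\frac{H_{n+1}}{2^n}y^n
+(1+y)\sum_{i=1}^nH_i\,(y/2)^{i-1}(1+y/2)^{n-i}.
$$
The polynomial $(2+y)^n$ counts the faces of a single $n$-cube, so
$(1-x)^{n+1}+\Lambda((2+y)^n)=G_n(x)$ by~\eqref{eq:closed}. For the last
sum, Lemma~\ref{l:cube} and linearity give
$$
\Lambda((1+y)\varphi(y))
=x\E\left[(b-a)^{n-1}\varphi\!\left(\frac{2a}{b-a}\right)\right]
\qquad\text{if }\deg\varphi\le n-1.
$$
For $\varphi(y)=(y/2)^{i-1}(1+y/2)^{n-i}$ the right hand side is
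$x\E[a^{i-1}b^{n-i}]$.
\end{proof}

For $0\le i,k\le n-1$ let $q_{i,k}=[x^k]\E[a^ib^{n-1-i}]$. These numbers
are nonnegative. Interchanging $a$ and $b$ shows that
\begin{equation}
\label{eq:mirror}
q_{i,k}=q_{n-1-i,\,n-1-k}.
\end{equation}
For the rest of the section we fix $k$ such that $e=n-1-2k$ is
nonnegative, and we study $Q(z)=\sum_iq_{i,k}z^i$. For $0\le p\le k$ put
$$
w_p=\E[c^{2k-2p}(1-c^2)^p]
=\frac2\pi\cdot\frac{\Gamma(k-p+\frac12)\,\Gamma(p+\frac32)}{(k+1)!}.
$$
For $0\le p<k$ we have
\begin{equation}
\label{eq:w}
w_p=w_{k-1-p}\qquad\text{and}\qquad
\frac{w_{p+1}}{w_p}=\frac{2p+3}{2k-2p-1}.
\end{equation}
So $(w_0,\ldots,w_{k-1})$ is symmetric and weakly decreasing up to its
middle. For $k\ge1$ we also get $(2k-1)w_1=3w_0$ and $w_k=(2k+1)w_0$.

\begin{lemma}
\label{l:Q}
We have $Q(z)=\sum_{M=0}^{2k}\varepsilon_MR_M(z)$, where
$$
\varepsilon_M=[y^{2k-M}](1-y)^{-e}\quad\text{and}\quad
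R_M(z)=\sum_{p\le M/2}\binom{M-p}{p}w_p\,z^p(1+z)^{M-2p}.
$$
\end{lemma}
\begin{proof}
In the expansion of $a^ib^{n-1-i}$, suppose we choose $x$ from $l$ of the
factors $a$, and $c\sqrt x$ from the other $j=i-l$ factors $a$ and from
$j'$ of the factors $b$. We obtain a multiple of $x^k$ exactly when
$j+j'=2k-2l$. In that case $n-1-i=e+l+j'$, so the number of choices is
$\binom{l+j}{j}\binom{e+l+j'}{j'}$. Therefore
\begin{align*}
Q(z)&=\sum_{l=0}^k\E[c^{2k-2l}]\,z^l\,
[y^{2k-2l}](1-zy)^{-l-1}(1-y)^{-e-l-1}\\
&=\E\left[c^{2k}\,[y^{2k}]
\frac{(1-y)^{-e}}{(1-y)(1-zy)-zy^2/c^2}\right].
\end{align*}
The denominator equals $1-(1+z)y-zy^2(1-c^2)/c^2$. The coefficient of
$y^M$ in its reciprocal is
$\sum_p\binom{M-p}{p}(1+z)^{M-2p}z^p(1-c^2)^pc^{-2p}$.
\end{proof}

For a polynomial $R(z)$, define its \emph{alternating tails} by
$F_i(R)=\sum_{j\ge i}(-1)^{j-i}[z^j]R$. Equivalently,
\begin{equation}
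\label{eq:tails}
R(z)=F_0(R)+(1+z)\sum_{i\ge1}F_i(R)z^{i-1}.
\end{equation}

\begin{proposition}
\label{prop:tails}
All alternating tails of $Q$ are nonnegative, with two possible
exceptions:
\begin{enumerate}
\item $F_0(Q)$, when $k$ is odd and $e\le1$;
\item $F_1(Q)$, when $k\ge2$ is even and $e=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $k=0$ we have $Q=1$, so let $k\ge1$. A term of $R_M$ with $2p<M$
contributes nothing to $F_0$. To $F_i$ with $i\ge 1$ it contributes the
nonnegative number $\binom{M-p}{p}\binom{M-2p-1}{i-1-p}w_p$. The term with
$2p=M$ contributes $(-1)^{p-i}w_p$ to $F_i$ if $i\le p$, and nothing
otherwise.

{\bf\noindent Case 1.} $i\ge1$. A negative contribution to $F_i(R_M)$
requires $M=2p$ and $i<p$, and it equals $-w_p$. If $p<k$, it is
compensated by the first term of $R_M$, which contributes
$\binom{2p-1}{i-1}w_0\ge w_p$. If $p=k$ and $i\ge2$, the first two terms
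contribute
$$
\binom{2k-1}{i-1}w_0+(2k-1)\binom{2k-3}{i-2}w_1\ge(2k+2)w_0>w_k.
$$
So among the numbers $F_i(R_M)$ with $i\ge 1$, only $F_1(R_{2k})$ can be
negative, and only for even $k$. Suppose $k$ is even and $e\ge1$. Then
$\varepsilon_{2k}=1$, and $\varepsilon_M\ge1$ for all $M$. Also
$\sum_{p=0}^{k-1}(-1)^pw_p=0$ by~\eqref{eq:w}. Hence
$$
F_1(Q)\ge\sum_{M=1}^{2k}F_1(R_M)
=2kw_0-\sum_{p=1}^k(-1)^pw_p=(2k+1)w_0-w_k=0.
$$

{\bf\noindent Case 2.} $i=0$. Here
$F_0(Q)=\sum_{p=0}^k(-1)^p\varepsilon_{2p}w_p$. We use the following
observation. Let $r$ be odd, let $(u_0,\ldots,u_r)$ be nonnegative,
symmetric and weakly decreasing up to its middle, and let
$v_0\ge\cdots\ge v_r$. Then
\begin{equation}
\label{eq:alt}
\sum_{p=0}^r(-1)^pu_pv_p=\sum_{p<r/2}(-1)^pu_p(v_p-v_{r-p})\ge0,
\end{equation}
since the products $u_p(v_p-v_{r-p})$ are nonnegative and weakly
decreasing.

If $k$ is even, the term $p=k$ of $F_0(Q)$ is positive. To the other
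terms we apply~\eqref{eq:alt} with $r=k-1$, $u_p=w_p$ and
$v_p=\varepsilon_{2p}$.

If $k$ is odd and $e\ge2$, we take $r=k$, $u_p=(2k-2p+1)w_p$ and
$v_p=\varepsilon_{2p}/(2k-2p+1)$. The number $u_p$ is a positive constant
times $\Gamma(k-p+\frac32)\Gamma(p+\frac32)$, so it is symmetric and
weakly decreasing up to the middle. The number $v_p$ equals
$\binom{e+s-1}{s}/(s+1)$ with $s=2k-2p$. Raising $s$ by one multiplies
this expression by $(e+s)/(s+2)\ge1$, so $v_p$ weakly decreases with $p$.
Thus~\eqref{eq:alt} applies again.
\end{proof}

\section{Cohen--Macaulay cubical complexes}
\label{sec:CM}

Besides $N_i\ge0$, we need three instances of Adin's conjectured
inequalities. The first two are elementary. The third is due to
Athanasiadis~\cite{Athanasiadis}; we include a proof for completeness.

\begin{lemma}
\label{l:ends}
A Cohen--Macaulay cubical complex of dimension $n\ge 1$ satisfies
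$H_1\ge0$, $H_2\ge0$ and $H_n\ge0$.
\end{lemma}
\begin{proof}
Clearly $H_1=f_0-2^n\ge0$.

The number $H_2=2f_1-(n+1)f_0+2^n$ vanishes for a single cube. Add the
other $n$-cubes one at a time, so that each has a facet in an earlier
cube. If a cube brings $t$ new vertices, then they all lie in the
opposite facet. They meet $t$ edges leaving that facet and at least
$(n-1)t/2$ edges inside it. All these edges are new, so
$2f_1-(n+1)f_0$ does not decrease.

Finally, choose $\beta$ of the $n$-cubes on which the coefficients of an
$n$-cycle can be prescribed arbitrarily. Restricting an $n$-cycle to the
cubes containing a vertex $v$ gives a top-dimensional reduced cycle of
$\lk v$. Hence $h_n(\lk v)$ is at least the number of chosen cubes
containing $v$. Summing over $v$ yields $N_n\ge2^n\beta=H_{n+1}$, that
is, $H_n\ge0$.
\end{proof}

\begin{theorem}
\label{thm:cubical}
Let $X$ be a cubical complex of dimension $n\ge1$ which is
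Cohen--Macaulay over some field, and let $\beta$ be its top Betti number.
Then its toric $h$-vector satisfies
\begin{equation}
\label{eq:main}
h_j\ \ge\ [x^j]\bigl(G_n(x)+\beta\,\GG_n(x)\bigr)\ \ge\ 0
\end{equation}
for all $j$, except possibly for $j=\lfloor n/2\rfloor+1$ when $n\ge4$
and $n\equiv0,1\pmod4$.
\end{theorem}
\begin{proof}
The second inequality holds because the cube has a nonnegative toric
$g$-vector~\cite{Stanley-GH}. Let $D_j$ be the difference of the two
sides of the first one. By Proposition~\ref{prop:adin},
$D_0=D_{n+1}=0$. Every other index is either $k+1$ with $e=n-1-2k\ge0$,
or $n-k$ with $e\ge1$. Let $F_i=F_i(Q)$ be the alternating tails
belonging to $k$. Proposition~\ref{prop:adin}, \eqref{eq:mirror}
and~\eqref{eq:tails} give, whenever $e\ge0$,
\begin{align}
D_{k+1}&=\sum_{i=0}^{n-1}q_{i,k}H_{i+1}
=F_0H_1+\sum_{i=1}^{n-1}F_iN_i,\label{eq:low}\\
D_{n-k}&=\sum_{i=0}^{n-1}q_{i,k}H_{n-i}
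=F_0H_n+\sum_{i=1}^{n-1}F_iN_{n-i}.\label{eq:high}
\end{align}
By Lemma~\ref{l:ends}, both are nonnegative if all the $F_i$ are.

Consider the first exception in Proposition~\ref{prop:tails}, where only
$F_0$ can be negative. We have
$F_0H_1+F_1N_1=q_{0,k}H_1+F_1H_2\ge0$, so $D_{k+1}\ge0$ still holds. This
leaves $D_{n-k}$ for $e=1$ and $k$ odd. There $n=2k+2\equiv0\pmod4$ and
$n-k=n/2+1$.

The second exception leaves $D_{k+1}$ for $e=0$ and $k\ge2$ even. There
$n=2k+1\equiv1\pmod4$ and $k+1=\lfloor n/2\rfloor+1$.
\end{proof}

A single cube attains equality in the first inequality
of~\eqref{eq:main} for every $j$.

\begin{corollary}
\label{cor:ball}
If the cubical complex $X$ is homeomorphic to a ball,
then~\eqref{eq:main} holds for all $j$.
\end{corollary}
\begin{proof}
We may assume $n\ge4$. We claim that each vertex link satisfies
$h_n\le h_{n-1}\le h_{n-2}$. If the link is a homology sphere, this is
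the lower bound theorem $h_0\le h_1\le h_2$; see~\cite{Kalai}.

Otherwise the link is a homology ball, say with $t$ interior vertices and
$t'$ interior edges. Then $h_n=0$, $h_{n-1}=t$ and $h_{n-2}=t'-(n-1)t$.
Coning off the boundary gives a homology $(n-1)$-sphere, whose graph is
generically rigid in $\mathbb R^n$~\cite{Kalai}. Deleting the $t$
interior vertices leaves more than $n$ vertices, so it lowers the rank of
the rigidity matrix by at least $nt$. Only interior edges are deleted.
Hence $t'\ge nt$, which proves the claim.

It follows that $0\le H_n\le N_n\le N_{n-1}\le N_{n-2}$. We now
use~\eqref{eq:high} for the exceptional entry. If $n\equiv0\pmod4$, only
$F_0$ can be negative, and $F_0H_n+F_1N_{n-1}\ge q_{0,k}H_n\ge0$. If
$n\equiv1\pmod4$, only $F_1$ can be negative, and
$F_1N_{n-1}+F_2N_{n-2}\ge q_{1,k}N_{n-1}\ge0$.
\end{proof}

\begin{remark}
For general Cohen--Macaulay complexes the exception cannot be removed
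using only the inequalities above. For $n=4$ the entry in question is
$$
h_3=2\beta+\tfrac14(H_2+6H_3+3H_4).
$$
The formal values $(H_1,H_2,H_3,H_4)=(0,t,-t,t)$ and $\beta=0$, with
$t>0$, satisfy $N_i\ge0$ and Lemma~\ref{l:ends}, but they give
$h_3=-t/2$. The inequality $H_3\ge0$ would exclude them. We have not been
able to prove it for all such complexes.
\end{remark}

\end{document}
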